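\documentclass[reprint,amsfonts,amssymb,amsmath,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{physics}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\openone}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\dsym}{d_{\rm sym}}
\newcommand{\dya}[1]{|#1\rangle\!\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}

\begin{document}

\title{Symplectic and unitary ensembles of mixed states are indistinguishable\\ up to the scale of tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
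A pure state evolved by a Haar random symplectic unitary has the same distribution as one evolved by a Haar random unitary. For mixed states this equality can fail already at two copies. Here we determine how many copies are needed to observe the failure. Our main result concerns a known reference state obtained by tracing out an $r$-dimensional ancilla from a random pure state on $\CC^d\otimes\CC^r$. Given $t$ copies, the symplectic and unitary ensembles are at average trace distance at most $\sqrt2\,t/(rd)$, and for large $r$ and $d$ reliable discrimination has a sharp threshold at $t=rd$. For a typical density matrix the threshold is thus $d^2$, the order of the cost of full tomography, whereas previous comparisons of the two twirls on mixed states do not reach beyond $t\sim\sqrt d$. We also prove upper and lower bounds for every individual reference state, which reduce to the known equality for pure states and give the optimal error $O(t^2/d)$ in the worst case. Finally, we classify the states for which the ensembles agree exactly: agreement at four copies forces a pure state mixed with the identity, while on qubits every spectrum admits agreement at three.
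\end{abstract}

\maketitle

\section{Introduction}

Ensembles that reproduce the moments of Haar random states are a basic resource for state discrimination, tomography and randomized measurements~\cite{ambainis,huang,mele}. They are usually produced by applying a unitary design to a reference state. West, Mele, Larocca and Cerezo~\cite{west} showed that the compact symplectic group $\SP(d/2)$ suffices, even though it is not a unitary $2$-design: the symplectic orbit of a pure state is a state $t$-design for every $t$. They also found a rank-two state whose symplectic and unitary orbits have different second moments.

This leaves open how much of the indistinguishability survives for mixed states. The strongest result we know of is due to Grevink \emph{et al.}~\cite{grevink}. They proved that the symplectic and orthogonal twirls approximate the unitary twirl on all inputs with positive partial transpose (PPT), a class that includes $\rho^{\otimes t}$. For the orthogonal group, Raza, Eisert and Fefferman~\cite{raza} recently improved the error to $O(t/\sqrt d)$ and relaxed the PPT condition, and the distance for real pure states is known exactly~\cite{schatzki,nemoz}. These bounds are informative only for $t\lesssim\sqrt d$. As we will see, no bound that is uniform over all reference states can go further.

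In this work we show that a typical mixed state behaves far better than this worst case. For a density matrix drawn from the Hilbert--Schmidt measure, reliable discrimination of the two ensembles is impossible below $d^2$ copies and possible above, with leading constant exactly one. For the measure induced by an $r$-dimensional ancilla the threshold is $rd$. We complement this with bounds for every reference state, which contain the theorem of Ref.~\cite{west} as the case of zero error, and with a classification of the states for which the error vanishes.

Our proof of the threshold reduces the problem to counting polynomial invariants. Several of its ingredients come from other settings. Averaging a frame potential over the reference state was used for Clifford orbits in Ref.~\cite{zhu}. Matching a second-moment bound with a test that sums over many invariants is a standard strategy in classical inference~\cite{mao,elimelech,kunisky}, and the orthogonal polynomials that decorrelate traces of Wishart matrices were studied in Ref.~\cite{kusalik}. Our bound for individual states follows the pattern of the distinct-subspace arguments of Refs.~\cite{metger,grevink}, with traceless tensors in place of distinct strings. Their bosonic analogue, harmonic polynomials, appears in Ref.~\cite{nemoz}.

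\section{Preliminaries}

Let $\HC=\CC^d$ with $d$ even. The group $\SP(d/2)$ consists of the $g\in\UU(d)$ with $g^T\Omega g=\Omega$, where
\begin{equation}
\Omega=\begin{pmatrix}0&\id_{d/2}\\-\id_{d/2}&0\end{pmatrix}.
\end{equation}
For a closed subgroup $G\subseteq\UU(d)$ we write $\TC_G(X)=\EE_{g\in G}[g^{\otimes t}Xg^{\dagger\otimes t}]$ for the Haar twirl, and we write $\TD(X,Y)=\frac12\|X-Y\|_1$. The quantity of interest is
\begin{equation}
\Delta_t^G(\rho)=\TD\big(\TC_G(\rho^{\otimes t}),\TC_{\UU}(\rho^{\otimes t})\big),
\end{equation}
and we abbreviate $\Delta_t=\Delta_t^{\SP}$. An observer who knows $\rho$ and receives $t$ copies of $g\rho g^\dagger$, with $g$ Haar random in one of the two groups chosen by a fair coin, identifies the group with optimal probability $(1+\Delta_t(\rho))/2$. Since copies can be discarded, $\Delta_t$ is nondecreasing in $t$. The theorem of Ref.~\cite{west} says that $\Delta_t(\rho)=0$ for pure $\rho$.

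We will use the time reversal $\tilde A=\Omega A^T\Omega^\dagger$, which commutes with conjugation by $\SP(d/2)$. Let $F$ be the swap on $\HC^{\otimes2}$, and let $E=\dya{\Omega}$ with $\ket\Omega=\sum_{ij}\Omega_{ij}\ket{ij}$. Then $E$ is invariant under $\SP(d/2)$, and
\begin{gather}
E^2=dE,\qquad FE=-E,\qquad \TC_\UU(E)=\frac{\id-F}{d-1},\nonumber\\
\Tr[E(A\otimes B)]=\Tr[A\tilde B].\label{eq:E}
\end{gather}
The lowest symplectic invariant of $\rho$ that is not fixed by its spectrum, and its average over the unitary orbit, are
\begin{equation}
\kappa=\Tr[\rho\tilde\rho],\qquad \bar\kappa=\frac{1-\Tr[\rho^2]}{d-1}.
\end{equation}
Both vanish for pure states.

The \emph{induced measure} $\mu_{d,r}$~\cite{zyczkowski} is the law of $\rho=\Tr_{\CC^r}\dya\psi$ for a Haar random $\ket\psi\in\CC^d\otimes\CC^r$. Equivalently, $\rho=ZZ^\dagger/\Tr[ZZ^\dagger]$ for a $d\times r$ matrix $Z$ of independent standard complex Gaussians. The case $r=1$ gives pure states, and $r=d$ gives the flat (Hilbert--Schmidt) measure on density matrices. We set $N=rd$.

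Finally, let $K_G=G\times\UU(r)$ act on $\CC^d\otimes\CC^r$. Let $m_k(G)$ be the dimension of the space of $K_G$-invariant polynomials that are homogeneous of degree $k$ in $Z$ and of degree $k$ in $\bar Z$. The corresponding Molien series is
\begin{equation}
M_G(x)=\sum_{k\geq0}m_k(G)\,x^k,\qquad 0\leq x<1 .
\end{equation}

\section{Main result}

Our starting point is that the Molien series controls the distinguishability for any subgroup. All proofs are given in the appendices.

\begin{lemma}\label{lem:molien}
Let $G\subseteq\UU(d)$ be closed and let $x=t/(t+rd)$. Then
\begin{equation}\label{eq:molien}
\EE_{\rho\sim\mu_{d,r}}\!\left[\frac1{1-\Delta_t^G(\rho)^2}\right]\leq(1-x)M_G(x).
\end{equation}
\end{lemma}

For $G=\SP(d/2)$ and $r=1$ the only invariants are powers of the norm, so the right-hand side equals $1$ and we recover Ref.~\cite{west}. In general the invariants are generated by traces of words in $\rho$ and $\tilde\rho$. There are $2^k/{\rm poly}(k)$ inequivalent words of length $k$, which singles out the value $x=1/2$, that is, $t=rd$. Our main result is that this is the true threshold.

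\begin{theorem}\label{th:main}
Let $\rho\sim\mu_{d,r}$ and $\tau=t/(rd)$.

(a) For every even $d$, every $r\geq1$ and every $t<rd$,
\begin{equation}\label{eq:main}
\EE\big[\Delta_t(\rho)^2\big]\leq1-(1-\tau^2)^2\leq2\tau^2 .
\end{equation}

(b) For every fixed $\varepsilon>0$, if $\tau\geq1+\varepsilon$ and $\min(r,d)\to\infty$, then $\EE[\Delta_t(\rho)]\to1$.
\end{theorem}

The average over $\rho$ is taken outside the trace norm, so the observer may tailor the measurement to $\rho$. Using $1-\Delta_t\geq(1-\Delta_t^2)/2$, we can phrase the case $r=d$ as follows.

\begin{result}\label{res:hs}
Draw $\rho$ from the Hilbert--Schmidt measure, reveal it, and hand over $t=\tau d^2$ copies of a state from its symplectic or its unitary orbit. Every test succeeds with probability at most $1/2+\tau/\sqrt2$, and for $\tau<1$ every test errs with probability at least $(1-\tau^2)^2/4$. For fixed $\tau>1$ there is a test whose error probability tends to zero as $d\to\infty$.
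\end{result}

For comparison, optimal tomography of a rank-$r$ state to constant accuracy uses of order $rd$ copies~\cite{haah,odonnell}. Deciding which group was applied is therefore, up to a constant factor, as costly as learning the output state.

We next turn to individual reference states. Define
\begin{equation}
H=\sum_{a<b}E_{ab},\qquad \bar H=\TC_\UU(H)=\sum_{a<b}\frac{\id-F_{ab}}{d-1},
\end{equation}
where the sums run over pairs of copies. The following bound has no restriction on $t$ or $d$ and allows side information.

\begin{lemma}\label{lem:twirl}
For every state $X$ on $\HC^{\otimes t}\otimes\mathcal R$, with the twirls acting trivially on $\mathcal R$,
\begin{equation}\label{eq:twirl}
\TD\big(\TC_\SP(X),\TC_\UU(X)\big)\leq\frac6d\Tr[X(H+\bar H)].
\end{equation}
\end{lemma}

\begin{theorem}\label{th:every}
For any state $\rho$ and any $t$, let $s=\binom t2(\kappa+\bar\kappa)$ and $\delta=|\kappa-\bar\kappa|/(\kappa+\bar\kappa)$, with $\delta=0$ for pure states. Then
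\begin{equation}\label{eq:every}
\frac{\delta^2 s}{2d+4t+4s}\leq\Delta_t(\rho)\leq\frac{6s}{d}.
\end{equation}
\end{theorem}

Pure states have $s=0$, which again gives Ref.~\cite{west}. Whenever $t\leq d$ and $\delta$ is bounded away from zero, Theorem~\ref{th:every} determines the distance up to constants, $\Delta_t=\Theta(\min\{1,s/d\})$. For example, the equal mixture of a pure state and its time reversal has $\kappa=1/2$, so that $\Theta(\sqrt d)$ copies are necessary and sufficient for constant advantage when $d\geq4$. A state with $\kappa=0$ and purity bounded away from one requires $\Theta(d)$ copies. For any fixed spectrum and a Haar random eigenbasis we have $\EE\kappa=\bar\kappa$, and hence $\EE\Delta_t\leq6t(t-1)/[d(d-1)]$.

It remains to ask when the distance is exactly zero.

\begin{theorem}\label{th:exact}
Let $d\geq4$.

(a) For every state, $\Delta_2(\rho)=|\kappa-\bar\kappa|/d$.

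(b) The following are equivalent: $\Delta_4(\rho)=0$; $\Delta_t(\rho)=0$ for all $t$; and $\rho$ has an eigenvalue of multiplicity at least $d-1$.

(c) If $d=2^n$, there is an orthonormal basis such that $\Delta_3(\rho)=0$ for every $\rho$ diagonal in it.
\end{theorem}

Thus the rank-two counterexample of Ref.~\cite{west} depends on the choice of eigenvectors. On qubits, every spectrum can be made to agree through the third moment, while the fourth moment separates the ensembles for all states other than $a\id+b\dya\psi$.

\section{Applications and open questions}

\subsection{Optimal error on PPT inputs}

If the marginal $X_{ab}$ is PPT, then Eq.~\eqref{eq:E} writes $\Tr[XE_{ab}]$ as the expectation of $F$ in a state, so it is at most $1$. Lemma~\ref{lem:twirl} then sharpens the comparison of Ref.~\cite{grevink}.

\begin{result}\label{res:ppt}
If all two-copy marginals of $X$ are PPT, then
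\begin{equation}
\TD\big(\TC_\SP(X),\TC_\UU(X)\big)\leq\frac{3t(t-1)(d+1)}{d(d-1)}.
\end{equation}
\end{result}

The example with $\kappa=1/2$ above shows that the scaling $t^2/d$ is optimal, even for product inputs.

\subsection{Real unitaries}

Our methods also apply to the orthogonal group, as we verify in Appendix~\ref{ap:orth}. Let $\ket\Phi=\sum_i\ket{ii}$.

\begin{result}\label{res:orth}
Theorem~\ref{th:main} holds with $\OO(d)$ in place of $\SP(d/2)$, for $d\geq2$ of either parity. Moreover, if $t\leq d/4$ and $\bra\Phi X_{ab}\ket\Phi\leq B$ for all $a<b$, then
\begin{equation}
\TD\big(\TC_\OO(X),\TC_\UU(X)\big)\leq\frac{t(t-1)}{d}\Big(B+\frac2{d+1}\Big).
\end{equation}
\end{result}

For constant $B$ this improves the $O(t/\sqrt d)$ of Ref.~\cite{raza} quadratically. It has the same order as the exact distance for real pure states~\cite{nemoz}, for which $B=1$.

\subsection{State designs from local rotations}

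The proof of Theorem~\ref{th:main}(a) bounds the distance between purifications, which gives the following.

\begin{result}\label{res:local}
Fix a Haar random $\ket\psi\in\CC^d\otimes\CC^r$ once. The $t$-th moment of the ensemble $(g\otimes u)\ket\psi$, with $g\in\SP(d/2)$ and $u\in\UU(r)$ Haar random, is within trace distance $\sqrt2\,t/(rd)$ of the Haar moment on $\CC^{rd}$, in root mean square over $\ket\psi$.
\end{result}

\subsection{Open question: Are there explicit reference states that reach the threshold?}

Theorem~\ref{th:main} concerns random reference states. Setting $\kappa=0$ gives explicit states that remain indistinguishable for $t=o(d)$. We do not know an efficiently preparable $\rho$, far from both the maximally mixed state and the other states of Theorem~\ref{th:exact}(b), that remains indistinguishable for all $t=o(d^2)$. We have also not determined the limit of $\Delta_t$ for $0<\tau\leq1$, nor the behavior above $\tau=1$ when $r$ or $d$ stays bounded.

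\section{Discussion}

We have extended the indistinguishability of symplectic and unitary ensembles from pure to mixed states. Exact agreement to all orders is confined to pure states mixed with the identity. Approximate agreement is generic, and it lasts until the number of copies is comparable to $rd$.

The location of the threshold has a simple origin. An invariant of degree $k$ contributes a weight of about $x^k$ to the second moment, and the number of symplectic invariants grows roughly as $2^k$. The test that succeeds above the threshold pools exponentially many of them, each of which is nearly useless on its own. Since Lemma~\ref{lem:molien} holds for every closed subgroup, the same count gives a sufficient condition for other groups to mimic $\UU(d)$ on typical states.

\onecolumngrid
\appendix

\section{Proof of Lemma~\ref{lem:molien}}\label{ap:molien}

We first bound the trace distance by the purity of a twirled purification, and then average that purity.

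\begin{proof}
Let $\ket\psi\in\CC^N$ purify $\rho$, and define
\begin{equation}
\omega_G^{(t)}=\EE_{R\in K_G}\big[(R\dya\psi R^\dagger)^{\otimes t}\big].
\end{equation}
Let $\bar\omega$ be the maximally mixed state on ${\rm Sym}^t(\CC^N)$, a space of dimension $\dsym=\binom{N+t-1}{t}$. Tracing out the ancillas maps $\omega_G^{(t)}$ to $\sigma_G=\TC_G(\rho^{\otimes t})$, and maps $\bar\omega$ to a $\UU(d)$-invariant state $\bar\sigma$.

Write $D(\cdot\|\cdot)$ for the relative entropy. The support of $\sigma_\UU=\TC_\UU(\sigma_G)$ contains that of $\sigma_G$ and is contained in that of $\bar\sigma$. The operator $\log\sigma_\UU-\log\bar\sigma$ is $\UU(d)$-invariant, so it has the same expectation in $\sigma_G$ as in $\sigma_\UU$. Therefore $D(\sigma_G\|\bar\sigma)=D(\sigma_G\|\sigma_\UU)+D(\sigma_\UU\|\bar\sigma)$. By data processing, and since the von Neumann entropy is at least the R\'enyi-2 entropy,
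\begin{equation}
D(\sigma_G\|\sigma_\UU)\leq D(\sigma_G\|\bar\sigma)\leq D(\omega_G^{(t)}\|\bar\omega)\leq\log\big(\dsym\Tr[(\omega_G^{(t)})^2]\big).
\end{equation}
The Bretagnolle--Huber inequality~\cite{bh} states that $1-\TD^2\geq e^{-D}$ for probability distributions. It extends to states by applying it to the optimal measurement and using data processing. Hence
\begin{equation}\label{eq:pointwise}
\max\left\{\frac1{1-\Delta_t^G(\rho)^2},\ \frac1{1-\TD(\omega_G^{(t)},\bar\omega)^2}\right\}\leq\dsym\Tr[(\omega_G^{(t)})^2]=\dsym\,\EE_{R\in K_G}|\bra\psi R\ket\psi|^{2t}.
\end{equation}

Let $\mathcal B$ be the finite-rank operator on $L^2(\CC P^{N-1})$ with kernel $\dsym|\langle\psi|\phi\rangle|^{2t}$, and let $\mathcal P$ be the projector onto $K_G$-invariant functions. The average of the right-hand side of Eq.~\eqref{eq:pointwise} over $\psi$ is $\Tr[\mathcal B\mathcal P]$.

The space $L^2(\CC P^{N-1})$ is the direct sum of the inequivalent irreducible $\UU(N)$-modules $\mathcal Y_k$ of harmonic polynomials of bidegree $(k,k)$. The polynomials of bidegree $(k,k)$ restrict isomorphically onto $\mathcal Y_0\oplus\dots\oplus\mathcal Y_k$~\cite{rudin}. Thus $\mathcal Y_k$ contains $m_k-m_{k-1}$ independent invariants, with $m_{-1}=0$, and $\mathcal B$ acts on it as a scalar $\beta_k$.

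These are the eigenvalues of the Berezin transform~\cite{berezin}. To compute them, apply $\mathcal B$ to $(\phi_1\bar\phi_2)^k\in\mathcal Y_k$, evaluate at $\psi=(\cos\theta,\sin\theta,0,\dots,0)$, and compare the coefficients of $\theta^k$. This gives $\beta_k=0$ for $k>t$, and otherwise
\begin{equation}
\beta_k=\dsym\binom tk\EE_\phi\big[|\phi_1|^{2t}|\phi_2|^{2k}\big]=\dsym\binom tk\frac{t!\,k!\,(N-1)!}{(N+t+k-1)!}=\prod_{j=0}^{k-1}\frac{t-j}{t+N+j}\leq x^k .
\end{equation}
We conclude that $\Tr[\mathcal B\mathcal P]\leq\sum_k(m_k-m_{k-1})x^k=(1-x)M_G(x)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{ap:main}

\subsection{Below the threshold}

We need two facts from classical invariant theory. First, a $\UU(r)$-invariant polynomial of bidegree $(k,k)$ in $(Z,\bar Z)$ is a homogeneous polynomial of degree $k$ in the entries of $ZZ^\dagger$~\cite{gw}. If it is also $G$-invariant, then by averaging we may take the latter polynomial to be invariant under conjugation by $G$. Second, the conjugation-invariant polynomials of a matrix $A$ are generated by the $\Tr[A^j]$ for $G=\UU(d)$, and by the traces of words in $A$ and $\tilde A$ for $G=\SP(d/2)$~\cite{procesi}. So $m_k(G)$ is at most the number of monomials of total degree $k$ in these generators. In particular,
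\begin{equation}\label{eq:MU}
M_\UU(x)\leq C(x):=\prod_{j\geq1}\frac1{1-x^j}<\infty\qquad(0\leq x<1).
\end{equation}

\begin{proof}[Proof of part (a)]
The trace of a word depends only on its class under rotation, and $\Tr[\tilde A^j]=\Tr[A^j]$. Hence $q_j-1$ generators of degree $j$ suffice, where $q_j$ is the number of binary necklaces of length $j$. We have $q_j=\sum_{i|j}l_i$, where $l_i$ counts aperiodic necklaces, and the cyclotomic identity reads $\prod_i(1-x^i)^{-l_i}=(1-2x)^{-1}$. For $x<1/2$ it follows that
\begin{equation}
M_\SP(x)\leq\prod_{j\geq1}(1-x^j)^{-(q_j-1)}=\prod_{j\geq1}\frac{1-x^j}{1-2x^j}.
\end{equation}
Now put $x=\tau/(1+\tau)$ with $\tau<1$. Then $(1-x)^2/(1-2x)=1/(1-\tau^2)$, and the factors with $j\geq2$ satisfy
\begin{equation}
\log\prod_{j\geq2}\Big(1+\frac{x^j}{1-2x^j}\Big)\leq\frac{x^2}{(1-x)(1-2x^2)}=\frac{\tau^2(1+\tau)}{1+2\tau-\tau^2}\leq\tau^2\leq\log\frac1{1-\tau^2}.
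\end{equation}
Thus $(1-x)M_\SP(x)\leq(1-\tau^2)^{-2}$. Lemma~\ref{lem:molien} and the convexity of $y\mapsto1/(1-y)$ give Eq.~\eqref{eq:main}.
\end{proof}

The same argument applied to the second entry of the maximum in Eq.~\eqref{eq:pointwise} proves Result~\ref{res:local} for $\tau<1$. For $\tau\geq1$ that result is trivial.

\subsection{Above the threshold}

\begin{proof}[Proof of part (b)]
Fix $\nu=1+\varepsilon/2$, and in this proof let $x=\nu/(\nu+1)>1/2$. Take $\rho=ZZ^\dagger/\Tr[ZZ^\dagger]$ with $Z$ Gaussian. All limits are as $\min(r,d)\to\infty$.

\medskip\noindent\emph{Step 1: Reduction to coherent states.}
Consider the Fock space $\bigoplus_n{\rm Sym}^n(\CC^N)$, with annihilation operators $a_{i\alpha}$ and number operator $\hat n$. Let $\ket z$ be the coherent state of amplitude $z=\sqrt\nu Z$, and define
\begin{equation}
\Gamma_G(Z)=\EE_{R\in K_G}\dya{Rz},\qquad\bar\Gamma=\EE_Z\dya z=(1-x)^Nx^{\hat n}.
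\end{equation}
Since $K_G$ contains the global phases, $\Gamma_G(Z)=\bigoplus_n\pi_Z(n)\,\omega_G^{(n)}$. Here $\pi_Z$ is the Poisson distribution of mean $\|z\|^2$, and $\omega_G^{(n)}$ is built from $\psi=Z/\|Z\|$.

By the Cauchy decomposition, ${\rm Sym}^n(\CC^d\otimes\CC^r)=\bigoplus_\lambda V_\lambda^d\otimes V_\lambda^r$. A $\UU(r)$-invariant operator on this space has the form $\bigoplus_\lambda A_\lambda\otimes\id/\dim V^r_\lambda$. Tracing out the ancillas replaces each second factor by the maximally mixed state on the irreducible representation $\lambda$ of the symmetric group, and so preserves the trace norm. (This fact also underlies the random purification channel of Ref.~\cite{tang}.) Consequently
\begin{equation}
\TD\big(\Gamma_\SP(Z),\Gamma_\UU(Z)\big)=\sum_n\pi_Z(n)\Delta_n(\rho)\leq\Delta_t(\rho)+\sum_{n>t}\pi_Z(n).
\end{equation}
In $\bar\Gamma$ the particle number has mean $\nu N$ and variance $\nu(\nu+1)N$. Since $t\geq(\nu+\varepsilon/2)N$, the average of the last sum tends to zero by Chebyshev's inequality. It therefore suffices to show that $\EE\,\TD(\Gamma_\SP,\Gamma_\UU)\to1$.

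\medskip\noindent\emph{Step 2: The unitary ensemble can be replaced by $\bar\Gamma$.}
The overlap formula for coherent states gives
\begin{equation}
\Tr[\Gamma_\UU\bar\Gamma^{-1/2}\Gamma_\UU\bar\Gamma^{-1/2}]=\EE_R\big|\bra z\bar\Gamma^{-1/2}\ket{Rz}\big|^2=(1-x)^{-N}\,\EE_R\,e^{-2\|z\|^2+x^{-1/2}z^\dagger(R+R^\dagger)z},
\end{equation}
where $R$ is Haar random in $K_\UU$. We average over $z$ with density $(\pi\nu)^{-N}e^{-\|z\|^2/\nu}$. As $2+1/\nu=1+1/x$, the total quadratic form in the exponent is $-x^{-1}\|(\id-\sqrt xR)z\|^2$. Using $x=\nu(1-x)$, Molien's formula and Eq.~\eqref{eq:MU},
\begin{equation}
\EE_Z\Tr[\Gamma_\UU\bar\Gamma^{-1/2}\Gamma_\UU\bar\Gamma^{-1/2}]=\EE_R|\det(\id-\sqrt xR)|^{-2}=M_\UU(x)\leq C(x).
\end{equation}
By the Cauchy--Schwarz inequality, any family of projectors $P_Z$ commuting with $\hat n$ then satisfies
\begin{equation}\label{eq:contig}
\EE_Z\Tr[P_Z\Gamma_\UU(Z)]\leq\sqrt{C(x)\,\EE_Z\Tr[P_Z\bar\Gamma]}.
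\end{equation}

\medskip\noindent\emph{Step 3: The test.}
Fix a large integer $k$. The group generated by rotations, reversal and complementation has order $4k$ and acts on $\{0,1\}^k$. Each of its nontrivial elements fixes at most $2^{k/2+1}$ words, so there are at least $2^k/(4k)-2^{k/2+1}$ free orbits. Choose one word from each free orbit, and let $\WC$ consist of these words together with their reversals. Write $w^*$ for the reversal of $w$. For large $k$ we have $L:=|\WC|\geq2^k/(4k)$. Freeness gives, for all $w,w'\in\WC$:
\begin{enumerate}
\item[(i)] $w'$ is a rotation of $w^*$ only if $w'=w^*$ and the rotation is trivial;
\item[(ii)] $w'$ is not a rotation of the complement of $w$.
\end{enumerate}

Put $Z_0=Z$ and $Z_1=\Omega\bar Z$, so that $Z_0Z_0^\dagger$ and $Z_1Z_1^\dagger$ are proportional to $\rho$ and $\tilde\rho$. Define
\begin{equation}
T_w(Z)=N^{-k/2}\Tr[Z_{w_1}Z_{w_1}^\dagger\cdots Z_{w_k}Z_{w_k}^\dagger].
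\end{equation}
Let $T_w(a)$ be the same ordered expression with $Z_{i\alpha}$ replaced by $a_{i\alpha}$ and $\bar Z_{i\alpha}$ by $a_{i\alpha}^\dagger$. Both are $K_\SP$-invariant, because $\Omega\bar g=g\Omega$ for $g\in\SP(d/2)$.

For a $Z$-dependent operator $O$, consider the two expectations
\begin{equation}
\av O_1=\EE_Z\bra zO\ket z,\qquad\av O_0=\EE_Z\Tr[O\bar\Gamma].
\end{equation}
Under $\av\cdot_1$ we can write $a=\sqrt\nu Z+b$ with $b$ in the vacuum. Under $\av\cdot_0$ the modes are thermal and independent of $Z$. In both cases the family $(Z,\bar Z,a,a^\dagger)$ is centered Gaussian, so Wick's theorem holds for ordered products. The nonzero two-point functions are diagonal in the mode index $(i,\alpha)$. They are
\begin{equation}
\av{\bar ZZ}=1,\qquad\av{a^\dagger a}=\nu,\qquad\av{aa^\dagger}=\nu+1
\end{equation}
in both cases, together with $\av{\bar Za}_1=\av{Za^\dagger}_1=\sqrt\nu$.

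Define the Wick ordering ${:}\,\cdot\,{:}$ of an ordered monomial as the sum over its partial pairings, where each pair is replaced by minus its two-point function. By inclusion--exclusion, the expectation of a product of Wick-ordered monomials is the sum over those complete pairings in which no pair lies within a single monomial. Set
\begin{equation}
X_w={:}T_w(Z){:}\,,\qquad Y_w={:}T_w(a){:}\,,\qquad S=\sum_{w\in\WC}X_{w^*}Y_w .
\end{equation}
We have $\bar X_w=X_{w^*}$ and $Y_w^\dagger=Y_{w^*}$. The two-point functions are $\UU(N)$-invariant, so $Y_w$ commutes with $K_\SP$ and in particular with $\hat n$. For each $Z$, the operator $S$ is therefore a direct sum of finite Hermitian matrices. Let $P_Z$ be its spectral projector onto $[L\nu^k/2,\infty)$. Invariance of $P_Z$ gives
\begin{equation}\label{eq:inv}
\Tr[P_Z\Gamma_\SP(Z)]=\bra zP_Z\ket z .
\end{equation}

\medskip\noindent\emph{Step 4: The first two moments of $S$.}
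Draw $T_w$ as a polygon whose $2k$ sides are the matrix factors and whose corners are the summation indices. The corners alternate between system indices, of range $d$, and ancilla indices, of range $r$. A Wick pairing glues sides together, matching system corners with system corners and ancilla corners with ancilla corners. The only gluings with a nonzero value are
\begin{equation}\label{eq:gluings}
Z_0\text{ with }Z_0^\dagger,\qquad Z_1\text{ with }Z_1^\dagger,\qquad Z_0\text{ with }Z_1,\qquad Z_0^\dagger\text{ with }Z_1^\dagger,
\end{equation}
where each symbol may also stand for its operator version. Each gluing contributes a scalar of size at most $\nu+1$ and a Kronecker delta on the ancilla indices. On the system indices, the first two contribute a Kronecker delta and the last two an entry of $\pm\Omega$. The corners are thereby joined into cycles. An ancilla cycle contributes $r$. A system cycle contributes, up to sign, the trace of a power of $\Omega$, which has modulus at most $d$.

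Consider a product of $p\in\{2,4\}$ factors of the form $X_w$ or $Y_w$. It has $pk$ corners of each kind and a prefactor $(rd)^{-pk/2}$. No polygon is glued to itself, so every cycle has at least two corners, and there are at most $pk/2$ cycles of each kind. A pairing therefore contributes $O(1/\min(r,d))$ unless every cycle has exactly two corners. The number of pairings depends only on $k$, so only these special pairings survive in the limit.

Suppose that every cycle has two corners. If a side of one polygon is glued to a side of another, then the neighboring sides must be glued to each other as well. Continuing around, the polygons are glued in pairs along their entire boundaries. Let $w$ and $w'$ be the words of such a pair. If the gluing preserves the cyclic order, it matches undaggered with undaggered sides, so by Eq.~\eqref{eq:gluings} $w'$ is a rotation of the complement of $w$. This is excluded by (ii). If it reverses the cyclic order, it matches undaggered with daggered sides, so $w'$ is a rotation of $w^*$. By (i), $w'=w^*$ and the gluing is unique. Its index sums equal $(rd)^k$ and cancel the prefactors of the two polygons. The remaining scalar is $1$ for two $X$'s and $\nu^k(\nu+1)^k$ for two $Y$'s. For an $X$ and a $Y$ it is $\nu^k$ under $\av\cdot_1$ and $0$ under $\av\cdot_0$.

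Summing over the ways of pairing up the polygons, we obtain
\begin{equation}
\av S_1\to L\nu^k,\qquad\av{S^2}_1\to L^2\nu^{2k}+L\nu^{2k}+L\nu^k(\nu+1)^k,\qquad\av{S^2}_0\to L\nu^k(\nu+1)^k .
\end{equation}

\medskip\noindent\emph{Step 5: Conclusion.}
Let $\eta=4/(Lx^k)\leq16k/(2x)^k$. Chebyshev's inequality gives $\limsup\av{\id-P_Z}_1\leq2\eta$ and $\limsup\av{P_Z}_0\leq\eta$. Combining these with Eqs.~\eqref{eq:contig} and~\eqref{eq:inv},
\begin{equation}
\liminf\,\EE\,\TD(\Gamma_\SP,\Gamma_\UU)\geq1-2\eta-\sqrt{C(x)\,\eta}.
\end{equation}
This holds for every large $k$. Since $2x>1$, we have $\eta\to0$ as $k\to\infty$, which completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:twirl}}\label{ap:twirl}

Write the Schur--Weyl decomposition as $\HC^{\otimes t}=\bigoplus_\lambda V_\lambda\otimes[\lambda]$, with projectors $P_\lambda$. Let $\ell(\lambda)$ be the number of rows of $\lambda$, let $c(\square)$ be the column index minus the row index of a box, and let $c(\lambda)=\sum_{\square\in\lambda}c(\square)$. We use three standard facts.
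\begin{enumerate}
\item The operator $\sum_{a<b}F_{ab}$ acts on the block $\lambda$ as the scalar $c(\lambda)$.
\item (Weyl~\cite{gw}.) The traceless tensors, which form $\ker H$, are $\bigoplus_\lambda W_\lambda\otimes[\lambda]$. Here $W_\lambda\subseteq V_\lambda$ is the irreducible $\SP(d/2)$-module of highest weight $\lambda$ if $\ell(\lambda)\leq d/2$, and is zero otherwise. These modules do not occur in $(\ker H)^\perp$, which is a sum of images of $\HC^{\otimes(t-2)}$.
\item (Littlewood's rule~\cite{htw}.) If $\ell(\lambda)\leq d/2$, every irreducible constituent $W_\mu$ of $V_\lambda$ has $\mu\subseteq\lambda$ and $|\lambda|-|\mu|$ even.
\end{enumerate}

\begin{proof}
Since $H$ commutes with permutations, it acts as $h_\lambda\otimes\id$ on each block. Its twirl $\bar H$ acts as the scalar $\bar h_\lambda=\Tr[h_\lambda]/\dim V_\lambda$.

We first recall the spectrum of $h_\lambda$ (cf.\ Ref.~\cite{nazarov}). Let $A$ run over an orthonormal basis of the Hermitian matrices with $\tilde A=-A$, which are the generators of $\SP(d/2)$. Equation~\eqref{eq:E} gives $\sum_AA\otimes A=(F-E)/2$, and hence $\sum_AA^2=(d+1)\id/2$. The Casimir operator on $\HC^{\otimes t}$ is therefore
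\begin{equation}
\sum_A\Big(\sum_{a=1}^tA_a\Big)^2=\frac{t(d+1)}2+\sum_{a<b}F_{ab}-H .
\end{equation}
Evaluating it on traceless tensors of rank $|\mu|$ shows that its value on $W_\mu$ is $|\mu|(d+1)/2+c(\mu)$. So, for $\ell(\lambda)\leq d/2$, the value of $h_\lambda$ on a constituent $W_\mu$ is
\begin{equation}\label{eq:spectrum}
\sum_{\square\in\lambda/\mu}\Big(\frac{d+1}2+c(\square)\Big).
\end{equation}

Next, let $Q_\lambda$ project onto $W_\lambda\otimes[\lambda]$, and define the operators $A_\lambda=\Tr_{V_\lambda}[Q_\lambda XQ_\lambda]$ and $B_\lambda=\Tr_{V_\lambda}[P_\lambda XP_\lambda]$ on $[\lambda]\otimes\mathcal R$. They satisfy $A_\lambda\leq B_\lambda$. By fact 2, the nonzero $Q_\lambda$ are isotypic projectors for $\SP(d/2)$. Schur's lemma then gives
\begin{equation}
\TC_\UU(X)=\sum_\lambda\frac{\id_{V_\lambda}}{\dim V_\lambda}\otimes B_\lambda,\qquad\TC_\SP(X)\geq\sum_{\lambda:\,W_\lambda\neq0}\frac{\id_{W_\lambda}}{\dim W_\lambda}\otimes A_\lambda .
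\end{equation}
Both states dominate $Y=\sum_\lambda(\id_{W_\lambda}/\dim V_\lambda)\otimes A_\lambda$, so their trace distance is at most
\begin{equation}
1-\Tr[Y]=\sum_\lambda e_\lambda,\qquad e_\lambda=\Tr[XP_\lambda]-b_\lambda\Tr[XQ_\lambda],\qquad b_\lambda=\frac{\dim W_\lambda}{\dim V_\lambda}.
\end{equation}
It remains to show that $e_\lambda\leq(6/d)\Tr[XP_\lambda(H+\bar H)]$ for each $\lambda$. Write $\ell=\ell(\lambda)$.

Suppose that $\ell-1<5d/12$. Then $\ell\leq d/2$. Each box has $c(\square)\geq1-\ell$, so it contributes more than $d/12$ to Eq.~\eqref{eq:spectrum}. Any $\mu\neq\lambda$ misses at least two boxes, so $h_\lambda\geq(d/6)(\id_{V_\lambda}-\id_{W_\lambda})$. Taking the normalized trace gives $1-b_\lambda\leq6\bar h_\lambda/d$. Therefore
\begin{equation}
e_\lambda\leq\Tr[X(P_\lambda-Q_\lambda)]+(1-b_\lambda)\Tr[XP_\lambda]\leq\frac6d\Tr[XP_\lambda(H+\bar H)].
\end{equation}

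Suppose instead that $\ell-1\geq5d/12$. List the boxes column by column. The $j$-th box has content $c_j\leq j-1$, and $c_j=1-j$ for $j\leq\ell$. Hence
\begin{equation}
\bar h_\lambda=\frac{\binom t2-c(\lambda)}{d-1}=\frac{\sum_{j=1}^t(j-1-c_j)}{d-1}\geq\frac{\ell(\ell-1)}{d-1}>\frac{25d}{144}>\frac d6 ,
\end{equation}
and $e_\lambda\leq\Tr[XP_\lambda]\leq(6/d)\Tr[XP_\lambda\bar H]$.
\end{proof}

\section{Proof of Theorem~\ref{th:every}}\label{ap:every}

We will use the following formula here and in the next appendix. If $\rho=\sum_ip_i\dya{v_i}$, then
\begin{equation}\label{eq:overlap}
\Tr[\rho^m\tilde\rho]=\sum_{i\neq j}p_i^mp_j\,|v_i^T\Omega v_j|^2 .
\end{equation}
The vector $\Omega\bar v_j$ is a unit vector orthogonal to $v_j$. For a Haar random basis and $i\neq j$, the variable $|v_i^T\Omega v_j|^2$ therefore has mean $1/(d-1)$ and second moment $2/[d(d-1)]$.

\begin{proof}
The upper bound is Lemma~\ref{lem:twirl} with $X=\rho^{\otimes t}$.

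For the lower bound we measure $H$. Its means in the two ensembles are $\binom t2\kappa$ and $\binom t2\bar\kappa$, which differ by $\delta s$. From $E_{12}F_{23}E_{12}=E_{12}$ we get $E_{12}E_{13}=E_{12}F_{23}$. Hence any state $\sigma$ satisfies $\Tr[E_{12}E_{13}\sigma^{\otimes3}]=\Tr[\sigma\tilde\sigma^2]\leq\kappa(\sigma)$. Separating equal, overlapping and disjoint pairs in $H^2$ gives
\begin{equation}
\Tr[H^2\sigma^{\otimes t}]\leq\binom t2(d+2t)\,\kappa(\sigma)+\binom t2^2\kappa(\sigma)^2 .
\end{equation}
On the symplectic orbit $\kappa(\sigma)=\kappa$. On the unitary orbit, Eq.~\eqref{eq:overlap} and Minkowski's inequality give $\EE[\kappa(\sigma)^2]\leq2\bar\kappa^2$. The second moments of $H$ in the two ensembles thus sum to at most $s(d+2t)+2s^2$.

Let $f$ and $f'$ be the two distributions of the outcome $h$. By the Cauchy--Schwarz inequality,
\begin{equation}
\delta^2s^2=\Big(\sum_hh\,(f_h-f'_h)\Big)^2\leq\sum_hh^2(f_h+f'_h)\sum_h|f_h-f'_h|\leq2\Delta_t(\rho)\big[s(d+2t)+2s^2\big],
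\end{equation}
which is the claim.
\end{proof}

\section{Proof of Theorem~\ref{th:exact}}\label{ap:exact}

\begin{proof}
(a) Under $\SP(d/2)$, the space $\HC^{\otimes2}$ splits into three inequivalent irreducible subspaces: the symmetric subspace, the line through $\ket\Omega$, and the rest of the antisymmetric subspace. Both twirls of $\rho^{\otimes2}$ are multiples of the identity on each. They give the same weight to the symmetric subspace, and weights $\kappa/d$ and $\bar\kappa/d$ to the line. Their trace distance is therefore $|\kappa-\bar\kappa|/d$.

(b) Suppose that $\Delta_4(\rho)=0$. Comparing the expectations of $E_{12}$ and of $E_{12}E_{34}$ shows that $\kappa(U\rho U^\dagger)$ has zero variance over $\UU(d)$. By continuity it is constant. For a diagonal matrix, $\kappa=2\sum_{i\leq d/2}p_ip_{i+d/2}$, so this sum is unchanged when the eigenvalues are permuted. For any four distinct indices $a,b,c,e$ it follows that
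\begin{equation}
0=p_ap_b+p_cp_e-p_ap_c-p_bp_e=(p_a-p_e)(p_b-p_c).
\end{equation}
Order the eigenvalues decreasingly and take $(a,b,c,e)=(1,2,d,d-1)$. Then $p_1=p_{d-1}$ or $p_2=p_d$, so some eigenvalue has multiplicity at least $d-1$.

If some eigenvalue has multiplicity at least $d-1$, then $\rho=a\id+b\dya\psi$ for real $a$ and $b$. The group $\SP(d/2)$ is transitive on the unit sphere, so $g\ket\psi$ is uniformly distributed, in agreement with Ref.~\cite{west}. The two orbits of $\rho$ then have the same law, and $\Delta_t=0$ for all $t$. The remaining implication is trivial.

(c) The commutant of $\SP(d/2)$ on $\HC^{\otimes3}$ is spanned by the permutations $\pi$ and the operators $\pi E_{12}\pi'$~\cite{gw}. Both twirls of $\rho^{\otimes3}$ lie in this commutant, so they coincide if they have the same trace against each of these operators. For permutations this is automatic. Since $\rho^{\otimes3}$ commutes with permutations, $\Tr[\pi E_{12}\pi'\rho^{\otimes3}]$ equals $\pm\Tr[\rho\tilde\rho]$ or $\pm\Tr[\rho^2\tilde\rho]$. By Eq.~\eqref{eq:overlap}, both quantities equal their unitary averages, for every spectrum, provided that
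\begin{equation}\label{eq:flat}
|v_i^T\Omega v_j|^2=\frac1{d-1}\qquad\text{for all }i\neq j .
\end{equation}
To find such a basis we use the classical doubling construction of skew conference matrices,
\begin{equation}
C_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad C_{2m}=\begin{pmatrix}C_m&C_m+\id\\C_m-\id&-C_m\end{pmatrix}.
\end{equation}
By induction, $C_d$ is antisymmetric, has off-diagonal entries $\pm1$, and satisfies $C_d^2=-(d-1)\id$. Thus $C_d/\sqrt{d-1}$ is real, antisymmetric and orthogonal, and so equals $V^T\Omega V$ for an orthogonal matrix $V$. The columns of $V$ satisfy Eq.~\eqref{eq:flat}.
\end{proof}

\section{The orthogonal group}\label{ap:orth}

Here we prove Result~\ref{res:orth}. Throughout we replace $\Omega$ by $\id$, so that $\tilde A=A^T$ and $E=\dya\Phi$.

Lemma~\ref{lem:molien} holds for any closed subgroup. Appendix~\ref{ap:main} uses three further properties: the invariants are generated by traces of words in $A$ and $\tilde A$, the matrix $\Omega$ is real orthogonal with $\Omega^T=\pm\Omega$, and $\Omega\bar g=g\Omega$ on the group. The first holds for $\OO(d)$ by Ref.~\cite{procesi}, and the other two are immediate. Theorem~\ref{th:main} therefore carries over.

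For the second claim, let $t\leq d/4$. Facts 2 and 3 of Appendix~\ref{ap:twirl} hold for $\OO(d)$ in this range~\cite{gw,htw}. Now $FE=E$, which gives $\bar H=\sum_{a<b}(\id+F_{ab})/(d+1)$ and replaces $d+1$ by $d-1$ in Eq.~\eqref{eq:spectrum}. Every box contributes at least $(d-1)/2-(t-1)>d/4$, so $h_\lambda\geq(d/2)(\id_{V_\lambda}-\id_{W_\lambda})$ for all $\lambda$. The first case of the proof of Lemma~\ref{lem:twirl} then applies to every block and yields
\begin{equation}
\TD\big(\TC_\OO(X),\TC_\UU(X)\big)\leq\frac2d\Tr[X(H+\bar H)]\leq\frac{t(t-1)}d\Big(B+\frac2{d+1}\Big).
\end{equation}

\end{document}
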